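\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Isometric \(\ell_1\) preduals]{Isometric \(\ell_1\) preduals not containing \(C(\omega^\omega)\), and quotients of \(C(\alpha)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\(\ell_1\) predual, Szlenk index, quotient space, Markov chain}
\subjclass{Primary: 46B03; Secondary: 46B04, 46B25}
\begin{abstract}
There is a subspace of \(C(\omega^\omega)\) whose dual is isometric to \(\ell_1\), which does not embed into \(c_0\) and contains no copy of \(C(\omega^\omega)\). We also give asymptotic \(c_0\) examples, one inside the smallest possible \(C(\alpha)\) and one inside no \(C(\alpha)\). Answering a question of Alspach, we show that every space with dual isometric to \(\ell_1\) is almost isometric to a quotient of \(C(\alpha)\) for some \(\alpha<\omega_1\).
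\end{abstract}
\maketitle

\section{Introduction}
Y. Benyamini and J. Lindenstrauss \cite{BL} discovered that an isometric \(\ell_1\) predual need not be isomorphic to a complemented subspace of a \(C(K)\) space. Further isometric examples are due to D. Alspach and Y. Benyamini \cite{AB}, and to Alspach \cite{A2}, whose space embeds into no \(C(\alpha)\) with \(\alpha<\omega_1\). Each of these spaces contains \(C(\omega^\omega)\), and so escapes the following consequence of \cite{A1}, \cite{Be} and \cite{JZ1}.

\begin{Thm}\label{T0}
An infinite-dimensional complemented subspace of a \(C(K)\) space which has separable dual and does not contain \(C(\omega^\omega)\) is isomorphic to \(c_0\).
\end{Thm}

I. Gasparis \cite{G2} used a Bourgain--Delbaen construction to find an \emph{isomorphic} \(\ell_1\) predual inside \(C(\omega^\omega)\) which neither embeds into \(c_0\) nor contains \(C(\omega^\omega)\). Its Szlenk index is \(\omega^2\). Our main result gives an \emph{isometric} predual with these embedding properties. It has the least possible Szlenk index, and its block sequences fail the \(c_0\) estimate as slowly as one wishes.

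\begin{Thm}\label{mT}
Let \(\varphi\colon\N\to[4,\infty)\) tend to infinity. There is a space \(X\), with \(X^*\) isometric to \(\ell_1\), which has a normalized, monotone, shrinking basis and the following properties:
\begin{enumerate}
\item \(X\) is isometric both to a subspace and to a quotient of \(C(\omega^\omega)\).
\item \(\|\sum_{j=1}^k u_j\|\le\varphi(k)\max_j\|u_j\|\) for all blocks \(u_1<\dots<u_k\) of the basis, and the Szlenk index of \(X\) is \(\omega\).
\item Some normalized weakly null sequence in \(X\) has no subsequence equivalent to the \(c_0\) basis.
\end{enumerate}
\end{Thm}

\begin{Cor}
The isometric \(\ell_1\) predual \(X\) does not embed into \(c_0\), does not contain \(C(\omega^\omega)\), and is not isomorphic to a complemented subspace of a \(C(K)\) space.
\end{Cor}
\begin{proof}
The first assertion follows from (3). The second follows from (2), because the Szlenk index of \(C(\omega^\omega)\) is \(\omega^2\) \cite{Sam}. Theorem \ref{T0} then gives the third.
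\end{proof}

Call a basis \emph{asymptotic \(c_0\)} if there is \(C\) such that for every \(k\) there is \(m\) with \(\|\sum_{j=1}^k u_j\|\le C\max_j\|u_j\|\) for all blocks \(m\le u_1<\dots<u_k\). A space with such a basis has Szlenk index \(\omega\), and so does not contain \(C(\omega^\omega)\). S. Argyros, Gasparis and P. Motakis \cite{AGM} constructed an asymptotic \(c_0\) isomorphic \(\ell_1\) predual which does not contain \(c_0\). By a theorem of M. Zippin \cite{Z}, no renorming of their space is an isometric predual. We obtain isometric examples of two kinds.

\begin{Thm}\label{aT}
There are isometric \(\ell_1\) preduals \(Y\) and \(Z\) with asymptotic \(c_0\) bases such that:
\begin{enumerate}
\item \(Y\) is isometric to a subspace of \(C(\omega^{\omega^\omega})\) and does not embed into \(c_0\).
\item \(Z\) does not embed into \(C(\alpha)\) for any \(\alpha<\omega_1\).
\end{enumerate}
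The ordinal in (1) is optimal: if a space with an asymptotic \(c_0\) basis embeds into \(C(\alpha)\) for some \(\alpha<\omega^{\omega^\omega}\), then it embeds into \(c_0\).
\end{Thm}

The space of \cite{G2} is not isomorphic to a quotient of any \(C(\alpha)\), \(\alpha<\omega_1\). Whether an isometric predual can have this property is an older problem. W. B. Johnson and Zippin \cite{JZ2} proved that every separable \(L_1\) predual is isometric to a quotient of \(C(2^\N)\). Alspach \cite{A3} showed that for \(\ell_1\) preduals the Cantor set cannot be replaced by a countable compact space. He asked whether this is possible up to isomorphism, or up to \((1+\epsilon)\)-isomorphism (see also \cite{G1}). We answer both questions.

\begin{Thm}\label{qT}
Let \(E^*\) be isometric to \(\ell_1\). There is \(\alpha<\omega_1\) such that, for every \(\epsilon>0\), \(E\) is \((1+\epsilon)\)-isomorphic to a quotient of \(C(\alpha)\).
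\end{Thm}

By \cite{A3}, one cannot take \(\epsilon=0\).

\begin{remark}
In the space of \cite{G2}, each normalized weakly null sequence has a subsequence equivalent either to the \(c_0\) basis or to a subsequence of the Schreier basis, and the latter case occurs. Theorem \ref{mT} does not retain this dichotomy, and no isometric \(\ell_1\) predual can. Indeed, the latter case makes the Szlenk index exceed \(\omega\). By \cite{A1}, a quotient of \(C(2^\N)\) with Szlenk index greater than \(\omega\) contains \(C(\omega^\omega)\), and this is incompatible with the dichotomy \cite{G2}.
\end{remark}

Our method is to read the representing matrices of A. Lazar and Lindenstrauss \cite{LL} as transition matrices of a walk which moves down the integers. In the examples the walk takes many steps, but any fixed system of intervals is unlikely to separate many of them. Averaging conditions on trees already appear in \cite{BL}, and the operator \(R\) of Section 2 is a form of the quotient map of \cite{JZ2}. The space \(Z\) was suggested by Tsirelson's norm and by D. Preiss's theorem \cite{P} that a compact set of probability measures on the rationals need not be uniformly tight.

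All spaces are real, and \(C(\alpha)\) means \(C([1,\alpha])\). Families of subsets of \(\N\) carry the topology of \(2^\N\). We write \(\cS=\{A: |A|\le\min A\}\cup\{\emptyset\}\) for the Schreier family. If \(K\) is a compact family of sets and \(\emptyset\in K\), then \(C_0(K)\) consists of the continuous functions vanishing at \(\emptyset\). Let \(K'\) be two copies of \(K\) glued at \(\emptyset\). Taking odd parts shows that \(C_0(K)\) is isometric to a quotient of \(C(K')\).

\section{A criterion for isometric \(\ell_1\) preduals}
{\bf Notation}. A \emph{kernel} is a sequence \(p=(p_n)\) in the unit ball of \(\ell_1\) with \(\supp p_n\subset[1,n-1]\). Define \(e_m\in\ell_\infty\) recursively by
\[e_m(n)=0\quad(n<m),\qquad e_m(m)=1,\qquad e_m(n)=\langle p_n,e_m\rangle\quad(n>m),\]
and let \(X_p\) be the closed linear span of \((e_m)\). The space
\[E_k=[e_1,\dots,e_k]=\{x: x(n)=\langle p_n,x\rangle\text{ for all }n>k\}\]
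is mapped isometrically onto \(\ell_\infty^k\) by restriction to \([1,k]\). Hence \((e_m)\) is a normalized monotone basis, and the basis projection \(P_kx\) is the element of \(E_k\) which agrees with \(x\) on \([1,k]\).

It also follows that the evaluations \(\delta_n\in X_p^*\) are isometrically equivalent to the \(\ell_1\) basis. We identify their closed span with \(\ell_1\). The biorthogonal functionals are \(e_n^*=\delta_n-p_n\). We call \(p\) \emph{shrinking} if \((e_m)\) is shrinking, that is, if \(X_p^*=\ell_1\).

\begin{Lem}\label{rep}
Every isometric \(\ell_1\) predual \(E\) is isometric to \(X_p\) for some shrinking kernel \(p\).
\end{Lem}
\begin{proof}
Let \((\delta_n)\) be the \(\ell_1\) basis of \(E^*\). Gasparis \cite[proof of the last corollary of Section 4]{G1} shows that there are \(w^*\)-continuous contractive projections \(Q_k\) of \(E^*\) onto \([\delta_1,\dots,\delta_k]\) such that \(Q_kQ_l=Q_k\) for \(k\le l\), and that the ranges of their preadjoints have dense union in \(E\). Put \(p_1=0\) and \(p_n=Q_{n-1}\delta_n\). Since \(Q_k\delta_n=Q_kp_n\) for \(n>k\), the isometry \(x\mapsto(\delta_nx)_n\) takes the \(k\)-th range onto \(E_k\). Thus it takes \(E\) onto \(X_p\), and \(X_p^*=\ell_1\).
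\end{proof}

The \emph{walk} of \(p\) is the Markov chain which moves from \(n\) to \(j\) with probability \(|p_n(j)|\) and stops at \(n\) with probability \(1-\|p_n\|\). Let \(F\) be the set of points visited, including the starting point. We write \(\PP_n\) and \(\EE_n\) for probability and expectation when the walk starts at \(n\). For \(W\subset\N\), the Markov property shows that, conditionally on \(\max(F\cap W)=m\), the set \(F\cap[1,m]\) has law \(\PP_m\).

For \(F=\{j_1<\dots<j_r\}\) put \(\sigma(F)=\prod_{i<r}\sgn p_{j_{i+1}}(j_i)\), and define
\[(Rf)(n)=\EE_n[\sigma(F)f(F)],\qquad f\in C_0(2^\N).\]
If \(f(A)\) depends only on \(A\cap[1,k]\), conditioning on the first step gives \(Rf\in E_k\). Such functions are dense, so \(R\) is a contraction from \(C_0(2^\N)\) into \(X_p\).

Finally, for \(A=\{a_1<\dots<a_k\}\), let \(N_A\) be the number of intervals among \([a_1,a_2),\dots,[a_{k-1},a_k),[a_k,\infty)\) which meet \(F\). We set \(N_\emptyset=0\).

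\begin{Thm}\label{crit}
Suppose that there are numbers \(\psi(k)\) and \(m_k\), with \(\psi(k)/k\to0\), such that \(\sup_n\EE_nN_A\le\psi(k)\) whenever \(|A|=k\) and \(\min A\ge m_k\). Then
\begin{equation}\label{upper}
\Big\|\sum_{j=1}^ku_j\Big\|\le\psi(k)\max_j\|u_j\|
\end{equation}
for all blocks \(m_k\le u_1<\dots<u_k\). Moreover, \(p\) is shrinking, \(X_p^*\) is isometric to \(\ell_1\), and \(X_p\) has Szlenk index \(\omega\).
\end{Thm}
\begin{proof}
If \(I\) is a finite interval and \(u\in[e_m:m\in I]\), then
\[|u(n)|\le\|u\|\,\PP_n(F\cap I\ne\emptyset).\]
This is clear for \(n\le\max I\), and follows inductively for larger \(n\) from \(u(n)=\langle p_n,u\rangle\). Summing these inequalities, with \(A=\{\min\supp u_j:j\le k\}\), gives \eqref{upper}. Consequently every bounded block sequence is weakly null, and \(p\) is shrinking.

Let \(B\subset B_{X_p^*}\) be \(w^*\)-compact, let \(x^*\) lie in its \(\epsilon\)-Szlenk derivative, and let \(m\) satisfy \(\|x^*-P_m^*x^*\|<\epsilon/8\). Every \(w^*\)-neighborhood of \(x^*\) contains some \(y^*\in B\) with \(\|y^*-x^*\|>\epsilon/2\) and \(\|P_m^*(y^*-x^*)\|<\epsilon/8\). As \(\|I-P_m\|\le2\), we have \(y^*u>\epsilon/8\) for some normalized block \(u>m\).

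If the \(k\)-th derivative of \(B_{X_p^*}\) is non-empty, then \(k\) such steps yield normalized blocks \(m_k\le u_1<\dots<u_k\) and one functional in \(B_{X_p^*}\) exceeding \(\epsilon/8\) on all of them. Thus \(k\epsilon/8\le\psi(k)\), which fails for large \(k\).
\end{proof}

\section{The construction of \(X\) and \(Y\)}
Fix a function \(b\colon\N\times\N\to\{2,3,\dots\}\). A \emph{\(0\)-set} is a singleton in \(\N\). For \(d\ge1\), a \emph{\(d\)-set} is a set
\[B=B_1\cup\dots\cup B_s\cup\{t\},\qquad B_1<\dots<B_s<t,\qquad s=b(d,\min B),\]
where the \(B_i\) are \((d-1)\)-sets. Induction on \(d\) shows that no \(d\)-set is a proper initial segment of another, that the decomposition is unique, and that every infinite subset of \(\N\) has a \(d\)-set as an initial segment.

Let \(\Gamma\) consist of the pairs \(\gamma=(d,B)\) where \(d\ge0\), \(B\) is a \(d\)-set and \(\min B>d\). We write \(B_\gamma=B\) and call the pairs \((d-1,B_i)\) the \emph{children} of \(\gamma\). Only finitely many \(\gamma\) share a value of \(\max B_\gamma\). We may therefore identify \(\Gamma\) with \(\N\) in such a way that \(\max B_\gamma\) is non-decreasing in \(\gamma\). Let \(p_\gamma\) be the uniform probability on the children of \(\gamma\), with \(p_\gamma=0\) when \(d=0\). This is a kernel, and
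\[e_\eta(\gamma)=\PP_\gamma(\eta\in F).\]
The walk from \((d,B)\) visits exactly \(d+1\) points.

We use two choices of \(b\).
\begin{itemize}
\item In Theorem \ref{mT} we may decrease \(\varphi\) and assume that \(\varphi(k)/k\to0\). Choose \(b_d\ge2\) so that \(\varphi(k)\ge d+1\) for all \(k>b_d\). The space \(X\) is \(X_p\) for \(b(d,r)=b_d\).
\item The space \(Y\) is \(X_p\) for \(b(d,r)=r+1\).
\end{itemize}

\begin{Lem}\label{L1}
The hypothesis of Theorem \ref{crit} holds for \(X\) with \(\psi=\varphi\) and \(m_k=1\), and for \(Y\) with \(\psi=6\) and suitable \(m_k\).
\end{Lem}
\begin{proof}
Let \(A=\{a_1<\dots<a_k\}\) and \(c_j=\max B_{a_j}\). Say that \(\gamma\) is \emph{cut} if \(\min B_\gamma\le c_j\le\max B_\gamma\) for some \(j\). If \(\eta\) is a child of \(\gamma\) and \(\eta<a_j\le\gamma\), then \(\gamma\) is cut. Hence
\[N_A\le1+|\{\eta\in F:\eta\text{ is cut}\}|.\]
The descendants of \(\gamma\) in any one generation have successive underlying sets, so at most \(k\) of them are cut. If \(\gamma\) has at least \(k\) children, a descendant in generation \(i\ge1\) is visited with probability at most \(2^{1-i}/k\). Therefore
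\begin{equation}\label{three}
\EE_\gamma|\{\eta\in F:\eta\text{ is cut}\}|\le1+\sum_{i\ge1}2^{1-i}=3
\end{equation}
whenever \(\gamma\) has at least \(k\) children, or none.

Consider \(X\), and let \(\gamma=(d,B)\). If \(d=0\) or \(b_d\ge k\), then \(\EE_\gamma N_A\le4\le\varphi(k)\). Otherwise \(N_A\le d+1\le\varphi(k)\).

For \(Y\), choose \(m_k\) with \(\max B_{m_k}\ge k\), so that every \(c_j\ge k\) when \(\min A\ge m_k\). Apply \eqref{three} at the first visited point \(\eta\) with \(\min B_\eta\ge k\). It shows that the expected number of visited cut points with \(\min B_\eta\ge k\) is at most \(3\). Every other cut point satisfies \(\min B_\eta<k\le\max B_\eta\). Generation \(i\ge0\) contains at most one such point, and it is visited with probability at most \(2^{-i}\). Thus \(\EE_\gamma N_A\le1+3+2\).
\end{proof}

\begin{Lem}\label{L2}
Each of \(X\) and \(Y\) contains a normalized weakly null sequence with no subsequence equivalent to the \(c_0\) basis.
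\end{Lem}
\begin{proof}
Let \(u_t=\sum\{e_\eta:\max B_\eta=t\}\). The numbers \(\max B_\eta\) strictly decrease along the walk, so \(u_t(\gamma)\) is the probability that one of them equals \(t\). This probability is \(1\) for \(\gamma=(0,\{t\})\). Hence \((u_t)\) is a normalized block basis, and it is weakly null by Lemma \ref{L1} and Theorem \ref{crit}. Every infinite subset of \(\N\) contains, for each \(d\), a \(d\)-set \(B\) with \(\min B>d\). At \(\gamma=(d,B)\) we have
\[\sum_{t\in B}u_t(\gamma)=\EE_\gamma|F|=d+1.\qedhere\]
\end{proof}

\begin{Lem}\label{L3}
\(X\) embeds isometrically into \(C(\omega^\omega)\), and \(Y\) embeds isometrically into \(C(\omega^{\omega^\omega})\).
\end{Lem}
\begin{proof}
Let \(K_d\) be the family of all initial segments of the sets \(B\) with \((d,B)\in\Gamma\), including \(\emptyset\) and \(B\) itself. Every infinite set has a finite initial segment outside \(K_d\), so \(K_d\) is compact. Let \(K\) be the one-point compactification of the disjoint union of the spaces \(\{d\}\times(K_d\setminus\{\emptyset\})\).

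Fix \(\eta=(h,B_\eta)\) and put \(t=\max B_\eta\). The number \(e_\eta(d,B)\) is zero unless \(t\in B\), and it depends only on \(d\) and \(B\cap[1,t]\). Indeed, it is zero for \(d<h\). For \(d=h\), it is the indicator of \(B\cap[1,t]=B_\eta\). For \(d>h\), it is the average of the numbers \(e_\eta(d-1,B_i)\). A non-empty trace \(B\cap[1,t]\) determines the number of the \(B_i\) and their traces on \([1,t]\), so induction applies.

Define \(f_\eta(d,S)=0\) if \(t\notin S\). If \(t\in S\), put \(f_\eta(d,S)=e_\eta(d,B)\), where \(B\) is any \(d\)-set with initial segment \(S\). This function is well defined and locally constant. It vanishes off the set \(\{(d,S):t\in S\}\), which is compact because \(t\in S\) forces \(d<t\). So \(f_\eta\in C(K)\), with value zero at infinity.

For a finite sum \(x=\sum a_\eta e_\eta\) we have
\[\sum a_\eta f_\eta(d,S)=(P_mx)(d,B),\]
where \(m\) is the last index with \(\max B_m\le\max S\). The right side has modulus at most \(\|x\|\), and equals \(x(d,B)\) when \(S=B\). Thus \(e_\eta\mapsto f_\eta\) extends to an isometry.

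In the case of \(X\), the members of each \(K_d\) have bounded cardinality, so \(K^{(\omega)}\subset\{\infty\}\). For \(Y\) we use the Schreier families \(\cS_j\). Here \(\cS_0\) consists of the sets with at most one element, and \(\cS_{j+1}\) consists of the unions \(A\) of at most \(\min A\) successive members of \(\cS_j\). They are hereditary and \(\cS_j^{(\omega^j)}=\{\emptyset\}\) \cite{AA}. Since \(r+2\le2r\) for \(r\ge2\), induction gives \(K_d\subset\cS_{2d}\). Hence \(K^{(\omega^\omega)}\subset\{\infty\}\).

By \cite{MS}, \(K\) is homeomorphic to an interval \([1,\alpha]\), with \(\alpha\le\omega^\omega\) in the first case and \(\alpha\le\omega^{\omega^\omega}\) in the second. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mT}]
After Theorem \ref{crit} and Lemmas \ref{L1}--\ref{L3}, only the assertion about quotients remains. Each of the \(d+1\) points visited from \((d,B)\) comes after \((0,\{1\}),\dots,(0,\{d\})\) in our enumeration. Thus \(F\in\cS\), and \(R\) induces a contraction \(C_0(\cS)\to X\). Its adjoint takes the \(\delta_n\) to the disjointly supported probabilities \(\PP_n\), so it is an isometry. Hence \(X\) is isometric to a quotient of \(C_0(\cS)\). Finally, two copies of \(\cS\) glued at \(\emptyset\) form a space homeomorphic to \([1,\omega^\omega]\).
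\end{proof}

\section{Embeddings into \(C(\alpha)\) and the construction of \(Z\)}
We first record what an operator into \(C(\alpha)\) can detect. The rank of a point of \([1,\alpha]\) means its Cantor--Bendixson rank.

\begin{Lem}\label{drop}
Let \(E\) have a monotone shrinking basis, let \(K=[1,\alpha]\) with \(\alpha<\omega_1\), and let \(T\colon E\to C(K)\) be a contraction. Put \(x_t^*x=(Tx)(t)\). There are integers \(0=n_0<n_1<\cdots\) and locally constant functions \(\rho_1\ge\rho_2\ge\cdots\) on \(K\), whose values are ranks of points of \(K\), such that \(Q_j=P_{n_j}-P_{n_{j-1}}\) satisfies
\[\|Q_j^*x_t^*\|\le2^{-j}\quad\text{whenever }j\ge2\text{ and }\rho_{j-1}(t)=\rho_{j+1}(t).\]
In the construction, \(n_j\) may be taken arbitrarily large after \(\rho_j\) has been chosen.
\end{Lem}
\begin{proof}
At step \(j\), choose a finite clopen partition of \(K\), refining the previous one, on whose cells \(t\mapsto P_{n_{j-1}}^*x_t^*\) oscillates by at most \(2^{-j-2}\) in norm. Refine it so that each cell has a unique point of highest rank, its \emph{center}. Let \(\rho_j(t)\) be the rank of the center of the cell of \(t\). Then take \(n_j\) so large that \(\|(P_l-P_{n_j})^*x_c^*\|\le2^{-j-2}\) for all these centers \(c\) and all \(l\ge n_j\).

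If \(\rho_{j-1}(t)=\rho_{j+1}(t)\), the cells of \(t\) at steps \(j-1\) and \(j+1\) have the same center \(c\). Therefore
\[\|Q_j^*x_t^*\|\le\|Q_j^*x_c^*\|+2\|P_{n_j}^*(x_t^*-x_c^*)\|\le2^{-j-1}+2^{-j-2}.\qedhere\]
\end{proof}

\begin{Lem}\label{sharp}
If \(E\) has an asymptotic \(c_0\) basis and embeds into \(C(\alpha)\) with \(\alpha<\omega^{\omega^\omega}\), then \(E\) embeds into \(c_0\).
\end{Lem}
\begin{proof}
The basis is shrinking, and after renorming it is monotone. Let \(C\) be its asymptotic \(c_0\) constant, and apply Lemma \ref{drop} to a contractive embedding \(T\). All ranks are less than \(\omega^q\) for some \(q\in\N\). Let \(c_{i,j}(t)\), \(0\le i<q\), be the coefficient of \(\omega^i\) in the Cantor normal form of \(\rho_j(t)\). As \(\rho_j\) has finite range, these coefficients are bounded by an integer \(M_j\). We choose \(n_j\) so that the asymptotic \(c_0\) estimate applies to any \(M_j+1\) or fewer successive blocks after \(n_j\).

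Fix \(t\). For a finite interval \(L\subset\N\), let \(\nu(L)\) be the norm of the restriction of \(x_t^*\) to \(\sum_{j\in L}Q_jE\), and put
\[w(L)=\sum_{j\in L}(\nu(\{j\})-2^{-j})^+.\]
Set \(C_0=2\) and \(C_{i+1}=1+CC_i\).

\emph{Claim}: Let \(0\le i\le q\). If \(j\mapsto c_{l,j}(t)\) is constant on \(L\) for each \(l\) with \(i\le l<q\), then \(w(L)\le C_i\nu(L)\).

For \(i=0\), only the endpoints of \(L\) contribute to \(w(L)\). Assume the claim for \(i\), let \(L\) satisfy the hypothesis for \(i+1\), and put \(j_0=\min L\). The coefficient \(c_{i,j}(t)\) is non-increasing on \(L\). So \(L\setminus\{j_0\}\) splits into at most \(M_{j_0}+1\) intervals \(L_s\) on which it is constant. The choice of \(n_{j_0}\) gives \(\sum_s\nu(L_s)\le C\nu(L)\). Hence \(w(L)\le\nu(L)+C_i\sum_s\nu(L_s)\le C_{i+1}\nu(L)\), proving the claim.

The case \(i=q\) yields \(\sum_j\nu(\{j\})\le C_q+1\). Since \(t\) was arbitrary,
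\[\|Tx\|\le(C_q+1)\sup_j\|Q_jx\|\le2(C_q+1)\|x\|.\]
Thus \(E\) embeds into a \(c_0\)-sum of finite-dimensional spaces, and hence into \(c_0\).
\end{proof}

For a compact hereditary family \(\cG\) of finite sets, put
\[\cG_r=\{G:r<G,\ \{r\}\cup G\in\cG\}.\]
The empty family has order \(0\), and the order of any other such family is \(o(\cG)=\sup_r(o(\cG_r)+1)\). This is well defined by compactness. The order of a finite union is the maximum of the orders. The next lemma is a form of the repeated averages of \cite{AMT}.

\begin{Lem}\label{avg}
Let \(\cG\) be as above and \(\epsilon>0\). There are functions \(f_m\colon2^\N\to[0,1]\), \(m\in\N\), such that:
\begin{enumerate}
\item \(f_m(A)\) depends only on \(A\cap[1,m]\), and is zero if \(m\notin A\).
\item For infinite \(A\), the sequence \((f_m(A))_m\) is a finitely supported probability.
\item \(\sum_{m\in G}f_m\le\epsilon\) for all \(G\in\cG\).
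\end{enumerate}
\end{Lem}
\begin{proof}
It suffices to treat infinite \(A\), as (1) then determines the values on finite sets. We use induction on the order. For the empty family, take the unit mass at \(\min A\).

Otherwise, fix an integer \(L\ge2/\epsilon\) and define successive probabilities \(\lambda_1,\dots,\lambda_L\) on \(A\). The first is the unit mass at \(\min A\). If \(m=\max\supp\lambda_l\), let \(\lambda_{l+1}\) be the probability assigned to \(A\setminus[1,m]\) by the induction hypothesis for \(\bigcup_{r\le m}\cG_r\) and \(\epsilon/2\). Let \((f_m(A))_m\) be the average of the \(\lambda_l\).

Property (1) holds because the end of each \(\lambda_l\) is recognized when its weights add up to \(1\). If \(G\in\cG\) meets \(\supp\lambda_l\), then heredity gives \(\lambda_j(G)\le\epsilon/2\) for all \(j>l\). Thus the average gives \(G\) mass at most \(1/L+\epsilon/2\).
\end{proof}

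\begin{Lem}\label{tight}
Let \(p\) be a non-negative shrinking kernel such that \(X_p\) embeds into \(C(\alpha)\) for some \(\alpha<\omega_1\). Then there is a compact hereditary family \(\cH\) of finite sets with \(\PP_n(F\in\cH)\ge1/2\) for all \(n\).
\end{Lem}
\begin{proof}
Choose an embedding \(T\) and \(\epsilon>0\) with \(4\epsilon\|x\|\le\|Tx\|\le\|x\|\). Apply Lemma \ref{drop}, and put
\[I_j=(n_{j-1},n_j],\qquad D(t)=\{1\}\cup\{j\ge2:\rho_{j-1}(t)>\rho_{j+1}(t)\}.\]
The set \(D(t)\) is finite and depends continuously on \(t\). Hence the subsets of the sets \(I_j\) and of the sets \(\bigcup_{j\in D(t)}I_j\) form a compact hereditary family \(\cG\). Let \((f_m)\) be given by Lemma \ref{avg}.

The vector \(Rf_m\) lies in \(E_m\) and vanishes on \([1,m-1]\), so it is a multiple of \(e_m\). Fix \(n\) and let \(x=\sum_{m\le n}Rf_m\). By (3) of Lemma \ref{avg}, all the vectors \(Q_jx\) and \(\sum_{j\in D(t)}Q_jx\) have norm at most \(\epsilon\). Therefore
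\[|x_t^*x|\le\epsilon+\sum_{j\notin D(t)}2^{-j}\epsilon\le2\epsilon\]
for all \(t\). It follows that \(\EE_n\sum_mf_m(F)=x(n)\le\|x\|\le1/2\).

The family \(\{A:\sum_mf_m(A)<1\}\) therefore has \(\PP_n\)-probability at least \(1/2\). By (1) and (2) of Lemma \ref{avg}, it is closed and consists of finite sets. Let \(\cH\) consist of all subsets of its members.
\end{proof}

We now construct \(Z\). For a finitely supported \(v\ge0\) put
\[V(v)=\sup_{A\in\cS}\sum_nv(n)\,\EE_nN_A.\]
This quantity involves only those \(p_n\) with \(n\le\max\supp v\). Let \((v_n)\) list the finitely supported, non-negative, rational vectors in the unit ball of \(\ell_1\), each infinitely often. Define recursively
\[p_n=\begin{cases}v_n&\text{if }\supp v_n\subset[1,n-1]\text{ and }V(v_n)\le2,\\0&\text{otherwise,}\end{cases}\]
and let \(Z=X_p\). For \(A\in\cS\) we have \(\EE_nN_A\le1+V(p_n)\le3\). By Theorem \ref{crit} with \(m_k=k\), the basis of \(Z\) is asymptotic \(c_0\) and \(Z^*=\ell_1\) isometrically. The next two lemmas concern this kernel.

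\begin{Lem}\label{mazur}
Let \((\mu_k)\) be finitely supported rational probabilities which \(w^*\)-converge to \(\beta\in Z^*\), where \(\|\beta\|<1/3\). Then some convex combination of the \(\mu_k\) equals \(p_n\) for infinitely many \(n\).
\end{Lem}
\begin{proof}
The functions \(g_k(A)=\sum_n\mu_k(n)\EE_nN_A\) are continuous on \(\cS\) and bounded by \(3\). For a finite interval \(I\), the sequence \((\PP_n(F\cap I\ne\emptyset))_n\) is in the range of \(R\), hence in \(Z\). The single infinite interval in the definition of \(N_A\) contributes at most \(1\). Thus \(\limsup_kg_k(A)\le c\) for each \(A\in\cS\), where \(c=3\|\beta\|+1<2\).

It follows that \(((g_k-c)^+)_k\) is weakly null in \(C(\cS)\). By Mazur's theorem, some rational convex combination of these functions has norm less than \(2-c\). The corresponding combination \(v\) of the \(\mu_k\) satisfies \(V(v)\le2\), as required.
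\end{proof}

\begin{Lem}\label{escape}
For every compact hereditary family \(\cH\) of finite sets, \(\sup_n\PP_n(F\notin\cH)=1\).
\end{Lem}
\begin{proof}
For \(M\subset\N\), let \(\Omega(\cH,M)\) be the event that \(F\cap(m,\infty)\notin\cH\) for some \(m\in F\cap M\).

\emph{Claim}: If \(M\) is infinite and \((\delta_m)_{m\in M}\) \(w^*\)-converges to some \(\beta\) with \(\|\beta\|<1/3\), then \(\sup_n\PP_n(\Omega(\cH,M))=1\).

Since \((\delta_m-p_m)\) is \(w^*\)-null, the claim applies to \(M=\{m:p_m=0\}\), and this proves the lemma. We prove the claim, for all \(M\) at once, by induction on \(o(\cH)\). For the empty family, take \(n\in M\).

Let \(\cH\) be non-empty. Put \(M_k=M\cap(k,\infty)\) and fix a rational \(\theta>0\) with \(\theta+\|\beta\|<1/3\). Call \(s\) \emph{attainable} if there is a sequence \((n_k)\) with
\[\lim_k\PP_{n_k}(F\cap M_k\ne\emptyset)=1,\qquad\liminf_k\PP_{n_k}(\Omega(\cH,M_k))\ge s.\]
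Clearly \(0\) is attainable. It is enough to show that \(\theta+(1-\theta)s\) is attainable whenever \(s\) is.

Let \((n_k)\) witness that \(s\) is attainable. If \(x\in E_j\) and \(k\ge j\), then \(x(n_k)\) is the expected value of \(x\) at the first visited point of \(M_k\cup[1,j]\), the value being \(0\) if there is no such point. Hence \(\delta_{n_k}\to\beta\) in the \(w^*\)-topology.

Fix \(k\). By Lemma \ref{mazur}, there is \(r\) such that \(p_r\) is a probability on \(M_k\). The same lemma gives \(m_k<m_{k+1}<\cdots\) with
\[p_{m_l}=\theta\delta_r+(1-\theta)\nu_l,\qquad\nu_l\in\operatorname{conv}\{\delta_{n_i}:i\ge l\}.\]
Let \(M'=\{m_l:l\ge k\}\). Along \(M'\), the \(\delta_m\) \(w^*\)-converge to \(\theta\delta_r+(1-\theta)\beta\), whose norm is less than \(1/3\). The induction hypothesis yields \(n_k'\) with \(\PP_{n_k'}(\Omega(\cH_r,M'))\ge1-1/k\).

Run the walk from \(n_k'\) until it first reaches a point \(m=m_l\in M'\) with \(F\cap(m,\infty)\notin\cH_r\). With probability \(\theta\) it next moves to \(r\), and then into \(M_k\). In this case \(\Omega(\cH,M_k)\) occurs, because \(\{r\}\cup(F\cap(m,\infty))\notin\cH\). With probability \(1-\theta\) its next position is drawn from \(\nu_l\). Since \(\cH\) is hereditary, the Markov property gives
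\begin{align*}
\PP_{n_k'}(\Omega(\cH,M_k))&\ge(1-1/k)\Big(\theta+(1-\theta)\inf_{i\ge k}\PP_{n_i}(\Omega(\cH,M_i))\Big),\\
\PP_{n_k'}(F\cap M_k\ne\emptyset)&\ge(1-1/k)\inf_{i\ge k}\PP_{n_i}(F\cap M_i\ne\emptyset).
\end{align*}
So \((n_k')\) witnesses that \(\theta+(1-\theta)s\) is attainable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aT}]
The properties of \(Y\) follow from Theorem \ref{crit} and Lemmas \ref{L1}--\ref{L3}. Lemmas \ref{tight} and \ref{escape} show that \(Z\) embeds into no \(C(\alpha)\). The last assertion is Lemma \ref{sharp}.
\end{proof}

\section{Isometric \(\ell_1\) preduals as quotients}
Lemma \ref{escape} shows that the paths of a shrinking kernel need not concentrate on a compact family of finite sets. So the quotient argument used for \(X\) does not apply in general. Instead we shall record only some initial segments of each path. Kernels may now have entries of both signs, and we begin with a perturbation which controls cancellation.

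Say that a kernel has \emph{gaps} if every infinite subset of \(\N\) contains an infinite set \(M\) for which there is an integer \(a\ge2\) with
\begin{equation}\label{gap}
\liminf_{n\in M}\PP_n(F\cap(a,l]=\emptyset)>1/a\qquad\text{for every }l>a.
\end{equation}

\begin{Lem}\label{kill}
Let \(p\) be a shrinking kernel and \(0<\epsilon<1\). There is a shrinking kernel \(p'\) with gaps such that \(X_{p'}\) is \(\frac{1+\epsilon}{1-\epsilon}\)-isomorphic to \(X_p\).
\end{Lem}
\begin{proof}
Define recursively \(q_n=\epsilon-\sum_{m<n}q_m|e_m(n)|\), so that
\begin{equation}\label{const}
\sum_mq_m|e_m(n)|=\epsilon\qquad(n\in\N).
\end{equation}
For \(m<n\) we have \(|e_m(n)|\le\sum_j|p_n(j)||e_m(j)|\). Hence induction gives \(0\le q_n\le\epsilon\). Put \(p_n'=(1-q_n)p_n\), and let \((e_m')\) and \(\PP_n'\) be the corresponding basis and laws.

Define \(T\colon\ell_\infty\to\ell_\infty\) by
\[(Tx)(n)=x(n)+\sum_{m\le n}q_m\langle p_m,x\rangle e_m(n).\]
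By \eqref{const}, \(\|T-I\|\le\epsilon\). Moreover,
\[(Tx)(n)-\langle p_n,Tx\rangle=x(n)-\langle p_n,x\rangle+q_n\langle p_n,x\rangle=x(n)-\langle p_n',x\rangle.\]
It follows that \(Te_m'=e_m\). This gives the required isomorphism, and shows that \(p'\) is shrinking.

To verify \eqref{gap} for \(p'\), choose \(M\) inside the given set so that \((\delta_n)_{n\in M}\) \(w^*\)-converges in \(X_p^*=\ell_1\), say to \(\mu\). For \(a<l\), write \(v(n)=\PP_n'(F\cap(a,l]=\emptyset)\). Conditioning on the first step gives, for \(n>l\),
\begin{equation}\label{super}
v(n)\ge q_n+(1-q_n)\sum_j|p_n(j)|v(j)\ge\sum_j|p_n(j)|v(j).
\end{equation}

Suppose first that \(\mu\ne0\). Choose \(a\ge2\) with
\[\sum_{j\le a}|\mu(j)|-\sum_{j>a}|\mu(j)|>1/a.\]
Given \(l>a\), let \(x\in E_l\subset X_p\) equal \(\sgn\mu\) on \([1,a]\) and zero on \((a,l]\). Then \(|x|\le v\) on \([1,l]\), and hence everywhere by \eqref{super}. So \(\liminf_{n\in M}v(n)\ge\langle\mu,x\rangle>1/a\).

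Suppose now that \(\mu=0\), and choose \(a>2/\epsilon\). Given \(l>a\), put \(y(n)=\sum_{m>l}q_m|e_m(n)|\). By \eqref{const}, \(y(n)\to\epsilon\) along \(M\). It therefore suffices to prove that \(v\ge y/2\). This is clear on \([1,l]\). For \(n>l\), let \(g=\sum_j|p_n(j)|y(j)\le1\). Then \(y(n)\le q_n+g\), while induction and \eqref{super} give
\[v(n)\ge q_n+(1-q_n)g/2\ge(q_n+g)/2.\qedhere\]
\end{proof}

\begin{Lem}\label{select}
Let \(p\) be a kernel with gaps and \(\epsilon>0\). There is a family \(\mathcal{D}\) of non-empty finite subsets of \(\N\) such that:
\begin{enumerate}
\item \(\PP_n(F\in\mathcal{D})\ge1-\epsilon\) for all \(n\).
\item Every subset of \(\N\) has only finitely many initial segments in \(\mathcal{D}\).
\end{enumerate}
\end{Lem}
\begin{proof}
Write \(m\sim_kn\) if \(|\PP_m(\Omega)-\PP_n(\Omega)|\le2^{-k}\) for every event \(\Omega\) depending only on \(F\cap[1,k]\). Note that \(m\sim_kn\) implies \(m\sim_jn\) for \(j\le k\).

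Fix \(2\le a<n\). Let \(I(n,a)=(a,l]\), where \(l\ge a\) is the largest integer with \(\PP_n(F\cap(a,l]=\emptyset)\ge1/a\). Necessarily \(l<n\). For an arbitrary finite set \(F\), define \(\tau_i=\tau_i^{n,a}(F)\) by
\begin{align*}
\tau_1&=\min(F\cap I(n,a)),\\
\tau_{i+1}&=\min\{m\in F\cap I(n,a):m>\tau_i,\ m\sim_{\tau_i}n\}.
\end{align*}
Here \(\min\emptyset=\infty\), and all terms after an infinite one are infinite. The event \(\{\tau_i=k\}\) depends only on \(F\cap[1,k]\), and is empty unless \(k>i\).

Let \(W=\{m\in I(n,a):m>k,\ m\sim_kn\}\). The walk from \(n\) meets \(W\) with probability at most \(1-1/a\). By the Markov property,
\begin{align*}
\PP_n(\tau_i=k,\ \tau_{i+1}<\infty)&=\sum_{m\in W}\PP_n(\max(F\cap W)=m)\,\PP_m(\tau_i^{n,a}=k)\\
&\le(1-1/a)\big(\PP_n(\tau_i=k)+2^{-k}\big).
\end{align*}
Summing over \(k>i\), we obtain
\[\PP_n(\tau_{i+1}<\infty)\le(1-1/a)\big(\PP_n(\tau_i<\infty)+2^{-i}\big).\]
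So there is an integer \(r(a)\), independent of \(n\), with \(\PP_n(\tau_{r(a)}^{n,a}<\infty)\le\epsilon2^{-a}\).

Let \(\mathcal{D}\) consist of the non-empty finite sets \(F\) such that, with \(n=\max F\), we have \(\tau_{r(a)}^{n,a}(F)=\infty\) for all \(2\le a<n\). Then (1) holds.

Suppose that \(A\cap[1,n]\in\mathcal{D}\) for infinitely many \(n\in A\). Choose an infinite set \(M\) of such \(n\), and an integer \(a\), satisfying \eqref{gap}. By a diagonal argument we may assume that \((\PP_n(\Omega))_{n\in M}\) converges for each event \(\Omega\) depending on finitely many coordinates. We can then choose \(m_1<m_2<\cdots\) in \(M\), with \(m_1>a\), such that
\[m_{i+1}\sim_{m_i}n\qquad\text{for all }n\in M\text{ with }n\ge m_{i+1}.\]
By \eqref{gap}, the interval \(I(n,a)\) contains \(m_1,\dots,m_{r(a)}\) when \(n\in M\) is large. For such \(n\), induction on \(i\) gives \(\tau_i^{n,a}(A\cap[1,n])\le m_i\) for all \(i\le r(a)\). This contradicts \(A\cap[1,n]\in\mathcal{D}\), and proves (2).
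\end{proof}

\begin{proof}[Proof of Theorem \ref{qT}]
Let \(0<\epsilon<1/2\). By Lemmas \ref{rep} and \ref{kill}, \(E\) is \(\frac{1+\epsilon}{1-\epsilon}\)-isomorphic to \(X_p\) for some shrinking kernel \(p\) with gaps. Take \(\mathcal{D}\) from Lemma \ref{select} and define \(\Phi\colon2^\N\to2^{\mathcal{D}}\) by
\[\Phi(A)=\{G\in\mathcal{D}:G\text{ is an initial segment of }A\}.\]
This map is continuous, and its values are finite subsets of the countable set \(\mathcal{D}\). Hence \(K=\Phi(2^\N)\) is a countable compact metric space. As \(\Phi(\emptyset)=\emptyset\), the formula \(Qf=R(f\circ\Phi)\) defines a contraction \(Q\colon C_0(K)\to X_p\).

In \(C_0(K)^*=\ell_1(K\setminus\{\emptyset\})\) we have
\[Q^*\delta_n=\sum_{\max G=n}\sigma(G)\,\PP_n(F=G)\,\chi_{\{\Phi(G)\}},\]
where terms with \(\Phi(G)=\emptyset\) are omitted. Let \(g_n\) be the part of this sum over \(G\in\mathcal{D}\). Such a set \(G\) is the longest member of \(\Phi(G)\), so \(\Phi\) is injective on \(\mathcal{D}\) and does not take the value \(\emptyset\) there. Thus the \(g_n\) are disjointly supported, \(\|g_n\|\ge1-\epsilon\), and \(\|Q^*\delta_n-g_n\|\le\epsilon\). Consequently
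\[\|Q^*\mu\|\ge(1-2\epsilon)\|\mu\|\qquad\text{for all }\mu\in\ell_1=X_p^*.\]

It follows that \(Q\) is onto, and that \(E\) is \(\frac{1+\epsilon}{(1-\epsilon)(1-2\epsilon)}\)-isomorphic to a quotient of \(C_0(K)\). By the gluing observation in the introduction and \cite{MS}, \(C_0(K)\) is isometric to a quotient of \(C(\alpha_\epsilon)\) for some \(\alpha_\epsilon<\omega_1\). Restriction to a closed initial interval is a quotient map, so \(\alpha=\sup_{k\ge3}\alpha_{1/k}\) has the required property.
\end{proof}

\end{document}
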